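# The Optimal Utility-Delay Tradeoff in Stochastic Network Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least average backlog $\overline U^*(\epsilon)$ with which a stochastic network can operate within $\epsilon$ of its optimal average cost. We define an index $\Lambda$ from the near-optimal Lagrange multipliers of a deterministic problem. For every strictly feasible network, we prove that $c\Lambda(\epsilon)-C\le \overline U^*(\epsilon)\le C\int_\epsilon^1\Lambda(a)\,da/a$. The upper bound is achieved by one algorithm that drops no packets, knows no statistics, and does not need a unique multiplier. It gives backlog $O(\log(1/\epsilon))$ for locally polyhedral problems and $O(\epsilon^{-1/2})$ for locally smooth ones. For networks with subanalytic data, including all networks with finitely many actions, we find the exact order: it is $1$, $\log(1/\epsilon)$, or $\epsilon^{-\alpha}$ with rational $\alpha\in(0,1]$. For locally polyhedral problems we also find the optimal constant in front of the logarithm.

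## I. Introduction

We consider a slotted network of queues driven by a random state. In each slot a controller sees the state and picks an action, which determines a cost, arrivals and services. The controller wants an average cost within $\epsilon=1/V$ of the optimum. We ask how large the backlog, and hence by Little's law the delay, must be.

Quadratic Lyapunov algorithms (QLA) achieve this with backlog $O(V)$ [2]. Huang and Neely [1] showed that the QLA backlog concentrates near a Lagrange multiplier, and subtracted that multiplier out. Their algorithm FQLA has backlog $O(\log^2V)$ when the dual function is locally polyhedral and $O(\sqrt V\log^2V)$ when it is locally smooth. It assumes a unique multiplier and drops a small fraction of the packets.

For general networks with a polyhedral dual, $O(\log^2V)$ was later obtained by LIFO service for all but a small fraction of the traffic [3], and by learning the multiplier [4]. Floating queues [5] reach $O(\log V)$ for finite action sets, again with a unique multiplier and with dropping.

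Sharper results are known for special systems. Berry and Gallager [6] proved an $\Omega(\sqrt V)$ bound for one fading link. For single-hop systems, Neely [7], [8] obtained $O(\sqrt V\log V)$, and $O(\log V)$ in piecewise linear and flow control problems; see also [9]. For a controlled birth-death queue, Vineeth and Mukherji [10] identified the regimes $1$, $\log V$, $\sqrt V$ and $V$. Qu and Varma [11] proved matching $\sqrt V$ and $\log V$ bounds for such a queue under arbitrary state-dependent arrival control. Exponents governed by the local growth of the objective also appear in pricing [12].

We treat the general model of [1]. Our contributions are as follows.

- We determine $\overline U^*(\epsilon)$ within a factor $\log(1/\epsilon)$ for every network (Theorems 1 and 2). The algorithm removes a factor $\log V$ from FQLA's polyhedral bound and $\log^2V$ from its smooth bound, without dropping. It has backlog $O(\sqrt V)$ for almost every state distribution, whatever the action sets are (Corollary 1).
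- We characterize the networks for which $\overline U^*$ is bounded (Theorem 3), and find the exact order for all subanalytic networks (Theorem 4).
- Under the polyhedral hypothesis of [1], we show that $\overline U^*(\epsilon)=(\kappa+o(1))\log(1/\epsilon)$ for an explicit $\kappa$ (Theorem 5).

Several ingredients come from earlier work. Nonlinear backlog prices are interpreted as mirror descent by Kanoria and Qian [13], and step sizes proportional to the optimality gap go back to Polyak [14]. Learning from empirical state frequencies follows [4]. Tracking mixed actions by pure ones appears in [15], and our version is the Shapley–Folkman argument. Theorem 1 uses a hindsight comparison of the kind familiar in revenue management [16]. Theorem 5 adapts the large deviations Lyapunov method of [17], [18].

Sections II–IV give the notation, the model and the index $\Lambda$. Section V proves the lower bound and Section VI presents the algorithm. Section VII finds the exact order and Section VIII the exact constant. Section IX gives examples and states what remains open.

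## II. Notations

Vector inequalities, $\min$, and $[x]^+=\max[x,0]$ are entrywise. The norm $\|\cdot\|$ is Euclidean, and $\mathbf 1$ is the all-ones vector. Positive constants $c,C$ may change from line to line. They depend on the network but not on $\epsilon$ or time; $c_\epsilon,C_\epsilon$ may also depend on $\epsilon$. We write $\asymp$ for equality up to such constant factors. Standard facts on duality, faces and relative interiors are from [19]. All selections are taken measurable.

## III. System Model

### A. Network State

The states $S(t)\in\{1,\dots,M\}$ are i.i.d. with probabilities $p_s\ge p_{\min}>0$. The controller observes $S(t)$ before acting in slot $t$.

### B. The Cost, Traffic and Service

There are $r$ queues. In state $s$, an action $x\in\mathcal X^{(s)}$ produces a cost $f(s,x)$, an arrival vector $A(s,x)\ge0$ and a service vector $\mu(s,x)\ge0$. These functions are known, and all their entries have magnitude at most $\delta$. The *net input* is $z=A-\mu$, so $\|z\|\le B:=\sqrt r\,\delta$.

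We assume that $\mathcal P_s=\{(f(s,x),z(s,x)):x\in\mathcal X^{(s)}\}$ is compact. Its convex hull $\mathcal Y_s$ is the set of *mixed actions*. As in [1], we assume *slackness*: there are $\eta>0$ and $(f_s,z_s)\in\mathcal Y_s$ with $\sum_sp_sz_s\le-\eta\mathbf 1$. We also use the *padded actions*
$$\mathcal Y_s^+=\{(f,z+\iota):(f,z)\in\mathcal Y_s,\ \iota\in[0,2\delta]^r\}.$$

### C. Queueing, Average Cost and the Tradeoff

The backlog starts at $U(0)=0$ and evolves by
$$U(t+1)=[U(t)-\mu(t)]^++A(t).$$
Unused service acts as padding, so under any policy
$$y(t):=\big(f(t),\,U(t+1)-U(t)\big)\in\mathcal Y^+_{S(t)}.\tag{1}$$
Define
$$f_{av}=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb Ef(t),\qquad \overline U=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\|U(t)\|_1 .$$
A queue changes by at most $\delta$ per slot, so $\sum_{t\le T}\mathbb EU_j(t)\ge(\mathbb EU_j(T))^2/2\delta$. Hence
$$\overline U<\infty\ \Longrightarrow\ \mathbb E\|U(T)\|=o(T).\tag{2}$$

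Let $f^*$ be the infimum of $f_{av}$ over policies with $\overline U<\infty$. The *optimal tradeoff* is
$$\overline U^*(\epsilon)=\inf\{\overline U: f_{av}\le f^*+\epsilon\}.$$
The infimum is over all causal policies, which may be randomized and may depend on $p$.

The following lemma lets us design policies with mixed or padded actions and a virtual backlog.

**Lemma 1.** *Suppose a causal rule selects $(f(t),z(t))\in\mathcal Y^+_{S(t)}$, and a process $W(t)\ge0$ satisfies $W(t+1)\ge W(t)+z(t)$. Then the rule can be implemented with actual actions, with the same average cost and with*
$$U_j(t)\le W_j(t)+(2M(r+1)+1)\delta\quad\text{for all }j,t.$$
*The implementation does not use $p$.*

*Proof.* See Appendix A. ∎

## IV. The Deterministic Problem and Its Multipliers

The deterministic problem is to minimize $\sum_sp_sf_s$ over $(f_s,z_s)\in\mathcal Y_s$ subject to $\sum_sp_sz_s\le0$. Its value is $f^*$ [1], [2]. Its dual function is
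$$q(\gamma)=\sum_sp_sq_s(\gamma),\qquad q_s(\gamma)=\min_{(f,z)\in\mathcal Y_s}[f+\gamma\cdot z].$$
Each $q_s$ is concave and $B$-Lipschitz. By slackness, $f^*=\max_{\gamma\ge0}q(\gamma)$. Fix any maximizer $\gamma^*$, and set
$$h(\gamma)=f^*-q(\gamma),\qquad \Gamma_a=\{\gamma\ge0:h(\gamma)\le a\},\qquad\Delta_a=\Gamma_a-\Gamma_a .$$
Slackness also gives
$$h(\gamma)\ge\eta\|\gamma\|_1-2\delta\qquad(\gamma\ge0).\tag{3}$$
For $a>0$, the set $\Gamma_a$ is therefore compact and convex, with nonempty interior.

Our index is
$$\Lambda(a)=1+\sup_{\gamma\ne\gamma'\in\Gamma_a}\frac{\operatorname{Var}\big[q_S(\gamma)-q_S(\gamma')\big]}{a\,\|\gamma-\gamma'\|},\tag{4}$$
where $S$ has law $p$. It is large when the near-optimal multipliers extend far in a direction in which the network state fluctuates. By the Lipschitz bound,
$$\Lambda(a)\le1+B^2\operatorname{diam}(\Gamma_a)/a.\tag{5}$$

Fix an optimal solution $(f_s^*,z_s^*)$ of the deterministic problem. Put $\bar z=\sum_sp_sz_s^*$ and $\xi_s=z_s^*-\bar z$. Define $\rho_s$ and $\Lambda_0$ by
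$$q_s(\gamma)=q_s(\gamma^*)+\xi_s\cdot(\gamma-\gamma^*)-\rho_s(\gamma),\tag{6}$$
$$\Lambda_0(a)=1+\sup_{0\ne v\in\Delta_a}\frac{\max_s(\xi_s\cdot v)^2}{a\|v\|}.$$

**Lemma 2.**

*(a) Each $\rho_s$ is convex, $3B$-Lipschitz and nonnegative on $\mathbb R^r_+$, and $\sum_sp_s\rho_s=h$.*

*(b) $\Lambda\asymp\Lambda_0$, with constants depending only on $B$ and $p_{\min}$.*

*(c) The sets $\Delta_a/a$ grow as $a$ decreases. The function $\Lambda_0$ is nonincreasing, and $\Lambda_0(a)\le2\Lambda_0(2a)$.*

*Proof.* See Appendix B. ∎

## V. A Lower Bound on the Backlog

**Theorem 1.** *For every network and every $\epsilon>0$,*
$$\overline U^*(\epsilon)\ge\frac{p_{\min}}{200}\Big(\Lambda(\epsilon)-1-\frac{20B}{\sqrt{p_{\min}}}\Big).$$

The proof does not use causality, so the bound also holds for controllers that know the future.

*Proof.* Take a policy with $f_{av}\le f^*+\epsilon$ and $\overline U<\infty$. Fix distinct $\gamma,\gamma'\in\Gamma_\epsilon$. Put $v=\gamma-\gamma'$ and $X_\tau=q_{S(\tau)}(\gamma)-q_{S(\tau)}(\gamma')$, and let $\sigma^2=\operatorname{Var}X_\tau$.

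By (1), for any $t$ and $n$,
$$\sum_{\tau=t}^{t+n-1}f(\tau)\ge\sum_{\tau=t}^{t+n-1}q_{S(\tau)}(\gamma)-\gamma\cdot\big(U(t+n)-U(t)\big).$$
The same holds for $\gamma'$. The larger of the two right-hand sides equals their mean plus half their absolute difference. Take expectations and average over $t$. The backlog term in the mean telescopes and vanishes by (2). With $Y=X_1+\dots+X_n$, we obtain
$$n(f^*+\epsilon)\ge n(f^*-\epsilon)+\tfrac12\mathbb E|Y|-\|v\|\overline U.$$

We have $|\mathbb EY|\le n\epsilon$. The centered variable $X_\tau-\mathbb EX_\tau$ has square at most $\sigma^2/p_{\min}$, so $\mathbb E(Y-\mathbb EY)^4\le4n^2\sigma^4/p_{\min}$. Hölder's inequality then gives $\mathbb E|Y-\mathbb EY|\ge\frac12\sigma\sqrt{np_{\min}}$. Writing $x=\sigma\sqrt{p_{\min}}/(20\epsilon)$, we get
$$\|v\|\overline U\ge\epsilon\big(5x\sqrt n-\tfrac52n\big).$$

If $x\ge1$, take $n=\lceil x^2\rceil\in[x^2,2x^2]$. The right side is then at least $2\epsilon x^2$, so $\sigma^2/(\epsilon\|v\|)\le200\,\overline U/p_{\min}$. If $x<1$, then $\sigma\le B\|v\|$ gives $\sigma^2/(\epsilon\|v\|)\le20B/\sqrt{p_{\min}}$. Now take the supremum over $\gamma,\gamma'$. ∎

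## VI. The Level-Set Lyapunov Algorithm

The Level-Set Lyapunov Algorithm (LLA) converts a virtual backlog into a multiplier through a convex potential. The multiplier reacts slowly while it is nearly optimal, and quickly when it is not.

### A. The Potential

For $a>0$ and $w\ge0$, define the Huber function
$$H_{a,w}(y)=\frac1a\int_0^{|y|}\min[t,w+a]\,dt .$$
Fix $\epsilon\le1/2$. Let $a_k=2^k\epsilon$ for $0\le k\le\lceil\log_2(1/\epsilon)\rceil$.

By John's theorem, the symmetric convex body $\Delta_{a_k}$ lies between $E/\sqrt r$ and $E$ for some centered ellipsoid $E$. Let $e_{k1},\dots,e_{kr}$ be the orthonormal axes of $E$, and let $w_{ki}$ be its semi-axis lengths. Put $\sigma_{ki}=\max_s|\xi_s\cdot e_{ki}|$. For $\gamma\ge0$, define
$$R_k(\gamma)=\sum_iH_{a_k,\,\sigma_{ki}w_{ki}}\big(\sigma_{ki}\,e_{ki}\cdot(\gamma-\gamma^*)\big)+\sum_sH_{a_k,\,a_k/p_s}\big(\rho_s(\gamma)\big).$$
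Let
$$\ell=\sum_k\Big[\sum_i\sigma_{ki}\Big(1+\frac{\sigma_{ki}w_{ki}}{a_k}\Big)+3B\sum_s\Big(1+\frac1{p_s}\Big)\Big],$$
and let $C_1=r+1+B^2$ and $K=16C_1$. Finally, set
$$R(\gamma)=K\Big[\sum_kR_k(\gamma)+\ell\,\mathbf 1\cdot\gamma+\tfrac12\|\gamma\|^2\Big],\qquad\Phi(W)=\max_{\gamma\ge0}\,[\gamma\cdot W-R(\gamma)].$$
The function $R$ is strongly convex by Lemma 3(a) below. Hence $\Phi$ is differentiable, and $\nabla\Phi(W)$ is the unique maximizer.

### B. The Algorithm

Consider the positive distributions that satisfy slackness for some $\eta>0$. Let $\mathcal N$ be a finite subset of them that contains a point within $\ell_1$ distance $\epsilon^2$ of each one. The set $\mathcal N$ does not depend on $p$.

*LLA:* Initialize $W(0)=0$ and pick any $\hat p\in\mathcal N$. In each slot $t$:

1. *Learning.* If $t$ is a power of two, let $\hat p$ be a point of $\mathcal N$ nearest in $\ell_1$ to the empirical distribution of $S(0),\dots,S(t-1)$. Let $\Phi_t$ be the potential constructed with the current $\hat p$ in place of $p$.
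2. *Action.* Choose $(f(t),z(t))\in\mathcal Y_{S(t)}$ minimizing $f+\Phi_t(W(t)+z)$, and implement it by Lemma 1.
3. *Update.* Set $W(t+1)=[W(t)+z(t)]^+$.

### C. Performance of LLA

**Theorem 2.** *For every network and all sufficiently small $\epsilon$, LLA achieves*
$$f_{av}\le f^*+\epsilon,\qquad\overline U\le C\,I(\epsilon),\quad\text{where } I(\epsilon)=\int_\epsilon^1\Lambda(a)\frac{da}a .$$

By Lemma 2, $I(\epsilon)\le C\Lambda(\epsilon)\log(1/\epsilon)$. Thus Theorems 1 and 2 determine $1+\overline U^*$ within a logarithmic factor for every network.

The proof uses two lemmas about the potential built from a fixed distribution. For convex $F$, write
$$D_F(\gamma',\gamma)=F(\gamma')-F(\gamma)-F'(\gamma;\gamma'-\gamma)\ge0,$$
where $F'$ is the one-sided directional derivative.

**Lemma 3.**

*(a) The function $\sum_kR_k$ is convex and $\ell$-Lipschitz on $\mathbb R^r_+$. Moreover $\ell\le CI(\epsilon)$, where $C$ depends only on $r,M,B,p_{\min}$.*

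*(b) For all $\gamma,\gamma'\ge0$ and all $s$,*
$$|q_s(\gamma')-q_s(\gamma)|\le\tfrac12D_R(\gamma',\gamma)+\frac{2C_1}K\big(\epsilon+h(\gamma)\big).$$

*Proof.* See Appendix C. ∎

**Lemma 4.** *Let $W\ge0$, and let $(f,z)$ minimize $f+\Phi(W+z)$ over $\mathcal Y_s$. Put $W'=[W+z]^+$, $\gamma=\nabla\Phi(W)$ and $\gamma'=\nabla\Phi(W')$. Then*
$$f+\Phi(W')-\Phi(W)\le q_s(\gamma)+\frac{4C_1}K\big(\epsilon+h(\gamma)\big),\tag{7}$$
$$\max_{s'}|q_{s'}(\gamma')-q_{s'}(\gamma)|\le\frac{4C_1}K\big(\epsilon+h(\gamma)\big),\tag{8}$$
$$K\gamma_j\le W_j\le K(2\ell+\gamma_j)\quad\text{for all }j.\tag{9}$$

*Proof.* By Lemma 3(a), $R(\gamma)-K\|\gamma\|^2/2$ is nondecreasing in each coordinate, with slope at most $2K\ell$. The optimality conditions for $\gamma$ give (9).

Monotonicity also shows that the maximizer defining $\Phi$ vanishes in every coordinate where the argument of $\Phi$ is nonpositive. Hence $\Phi(W')=\Phi(W+z)$ and $\gamma'=\nabla\Phi(W+z)$.

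First-order optimality of $(f,z)$ gives $f+\gamma'\cdot z=q_s(\gamma')$. Optimality of $\gamma$ gives $W\cdot(\gamma'-\gamma)\le R'(\gamma;\gamma'-\gamma)$. Therefore
$$\begin{aligned}f+\Phi(W')-\Phi(W)&=q_s(\gamma')-\big[R(\gamma')-R(\gamma)-W\cdot(\gamma'-\gamma)\big]\\&\le q_s(\gamma')-D_R(\gamma',\gamma).\end{aligned}\tag{10}$$
By convexity of $\Phi$, the left side is at least $f+\gamma\cdot z\ge q_s(\gamma)$. Thus $D_R(\gamma',\gamma)\le q_s(\gamma')-q_s(\gamma)$.

Lemma 3(b) now gives $D_R(\gamma',\gamma)\le\frac{4C_1}K(\epsilon+h(\gamma))$. Applying Lemma 3(b) again gives (8). Then (7) follows from (8) and (10). ∎

*Proof of Theorem 2.* Hats denote quantities built from $\hat p$. Let $\gamma(t)=\nabla\Phi_t(W(t))$. Call slot $t$ *good* if $\|\hat p-p\|_1\le3\epsilon^2$. By Hoeffding's inequality, slot $t$ is bad with probability at most $C_\epsilon e^{-c_\epsilon t}$.

*Good slots.* By (3) and $|q_s(\gamma)|\le\delta+B\|\gamma\|$, we have $|\hat q-q|\le C\epsilon^2(1+h)$ on $\mathbb R^r_+$. For small $\epsilon$, the maxima of $\hat q$ and $q$ therefore differ by at most $C\epsilon^2$, and
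$$\hat h\le2h+\epsilon,\qquad h\le2\hat h+\epsilon,\qquad p_s/2\le\hat p_s\le2p_s .$$
For $a\ge\epsilon$ it follows that $\hat\Gamma_a\subset\Gamma_{3a}$ and $\hat\Lambda(a)\le6\Lambda(3a)\le C\Lambda(a)$. Hence $\hat\ell\le CI(\epsilon)$. Also, (7) gives
$$f(t)+\Phi_t(W(t+1))-\Phi_t(W(t))\le q_{S(t)}(\gamma(t))+\tfrac12\big(\epsilon+h(\gamma(t))\big).\tag{11}$$

*Bad slots and switches.* We have $\|\gamma(t)\|\le\|W(t)\|\le Bt$, and $\mathcal N$ is finite. So in a bad slot, (11) holds with an extra term $C_\epsilon(1+t)$. These extra terms have finite total expectation. Moreover, every potential in use satisfies
$$\Big|\Phi_t(W)-\frac{\|W\|^2}{2K}\Big|\le C_\epsilon(1+\|W\|)\qquad(W\ge0).\tag{12}$$

*Summation.* Since $S(t)$ is independent of $\gamma(t)$, we have $\mathbb Eq_{S(t)}(\gamma(t))=f^*-\mathbb Eh(\gamma(t))$. Sum (11), and use (12) at the switching times:
$$\sum_{t<T}\mathbb E\big[f(t)+\tfrac12h(\gamma(t))\big]+\mathbb E\Phi_T(W(T))\le T\Big(f^*+\frac\epsilon2\Big)+C_\epsilon\sum_{2^n\le T}\mathbb E\big(1+\|W(2^n)\|\big).$$
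The right side is at most $C_\epsilon T$, so (12) gives $\mathbb E\|W(T)\|^2\le C_\epsilon T$. The last sum is therefore at most $C_\epsilon\sqrt T$.

Now divide by $T$ and use $\Phi_T\ge-C_\epsilon$. We obtain $f_{av}\le f^*+\epsilon/2$, and the time average of $\mathbb Eh(\gamma(t))$ is at most $4\delta+\epsilon$. By (3), the time average of $\mathbb E\|\gamma(t)\|_1$ is at most $C$.

Apply (9) in good slots and $\|W(t)\|\le Bt$ in bad slots. The time average of $\mathbb E\|W(t)\|_1$ is then at most $CI(\epsilon)$. Lemma 1 completes the proof. ∎

**Remark (Markovian states).** Theorem 2 also holds when $S(t)$ is an irreducible Markov chain with transition matrix $P$ and stationary law $p$, provided $K$ is enlarged. Choose $Z$ with $(\mathrm{Id}-P)Z=\mathrm{Id}-\mathbf 1p^T$. Let $\zeta=\max_s\sum_{s'}|Z_{ss'}|$, and fix any $K\ge16C_1(1+\zeta)$. Lemmas 3 and 4 hold for this $K$.

With $\chi_s=\sum_{s'}Z_{ss'}q_{s'}$,
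$$\mathbb E\big[q_{S(t)}(\gamma(t))-q(\gamma(t))\big]=\mathbb E\big[\chi_{S(t)}(\gamma(t))-\chi_{S(t+1)}(\gamma(t))\big].$$
By (8), replacing the last $\gamma(t)$ by $\nabla\Phi_t(W(t+1))$ costs at most $\zeta\frac{4C_1}K(\epsilon+\hat h(\gamma(t)))$. The total error coefficient remains at most $1/4$. The proof therefore applies to the potential $\Phi_t(W)+\chi_{S(t)}(\nabla\Phi_t(W))$, which still satisfies (12). Empirical frequencies of a finite irreducible chain also concentrate exponentially.

### D. Implications of Theorem 2

Following [1], call $q$ *locally polyhedral* if $h(\gamma)\ge L\|\gamma-\gamma^*\|$ for some $L>0$ and all $\gamma\ge0$ near $\gamma^*$. By convexity, the inequality then holds for all $\gamma\ge0$. Call $q$ *locally smooth* if $h(\gamma)\ge L\|\gamma-\gamma^*\|^2$ for all $\gamma\ge0$ near $\gamma^*$.

**Corollary 1.** *LLA has backlog*

*(a) $O(\log(1/\epsilon))$ if $q$ is locally polyhedral;*

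*(b) $O(\epsilon^{-1/2})$ if $q$ is locally smooth;*

*(c) $O(\epsilon^{-1/2})$ for Lebesgue-almost every $p$ satisfying slackness, for any fixed sets $\mathcal P_s$.*

*Proof.* Parts (a) and (b) follow from (5), since $\operatorname{diam}\Gamma_a$ is $O(a)$ and $O(\sqrt a)$, respectively.

For (c), let $F(p)=\sup_{\gamma\ge0}\sum_sp_sq_s(\gamma)$. This function is convex, homogeneous, and finite on the open cone of positive vectors satisfying slackness. By Alexandrov's theorem, it has a second-order expansion at almost every $p$. By homogeneity, this also holds almost everywhere on the simplex.

At such a point, the subgradient $(q_s(\gamma^*))_s$ is the gradient. So for $\gamma\in\Gamma_a$ and small $d\in\mathbb R^M$,
$$f^*-a+\sum_sd_sq_s(\gamma)\le F(p+d)\le f^*+\sum_sd_sq_s(\gamma^*)+C\|d\|^2.$$
Take $d$ to be $\pm\sqrt a$ times a coordinate vector. This gives $|q_s(\gamma)-q_s(\gamma^*)|\le C\sqrt a$. The variance in (4) is thus at most $C\sqrt a\,\|\gamma-\gamma'\|$, and $\Lambda(a)=O(a^{-1/2})$. ∎

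## VII. The Exact Order of the Tradeoff

### A. When the Backlog Stays Bounded

Let
$$\mathcal O=\Big\{(y_s)\in\prod_s\mathcal Y_s^+:\ \sum_sp_sy_s=(f^*,0)\Big\}.$$
This set is compact and convex, and it contains $((f_s^*,\xi_s))_s$. Take $y^\circ$ in its relative interior, and let $\mathcal F_s$ be the smallest face of $\mathcal Y_s^+$ containing $y_s^\circ$. Then $y_s^\circ$ lies in the relative interior of $\mathcal F_s$, and $\mathcal O\subset\prod_s\mathcal F_s$. Informally, $\mathcal F_s$ consists of the actions that an exactly optimal stationary policy can use in state $s$.

**Condition (C).** *Every $\mathcal F_s$ contains a point $y_s^+=(f_s^+,z_s^+)$ with $z_s^+\ge0$.*

Call a network *subanalytic* if every $\mathcal P_s$ is a subanalytic set. This covers finite action sets, semialgebraic data, and analytic functions on boxes.

We use the following fact about the structure $\mathbb R_{an}$ [20]. Consider a real function of $a>0$ defined by a first-order formula from compact subanalytic sets and polynomial inequalities. As $a\downarrow0$, it either vanishes identically or is asymptotic to a nonzero multiple of a rational power of $a$. Convex hulls can be expressed by such formulas, by Carathéodory's theorem.

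**Theorem 3.** *For every network, $\overline U^*(\epsilon)$ stays bounded as $\epsilon\downarrow0$ if and only if $\Lambda$ is bounded and (C) holds. In that case one policy achieves $f_{av}=f^*$ with $\overline U<\infty$. If (C) fails and the network is subanalytic, then $\overline U^*(\epsilon)=\Omega(\log(1/\epsilon))$.*

Let $\mathcal A=\{\sum_sp_sz_s:(f_s,z_s)\in\mathcal F_s\}$, and let $\mathcal L$ be its linear span. We need the following lemma.

**Lemma 5.**

*(a) On $\mathcal Y_s^+$ we have $f+\gamma^*\cdot z\ge q_s(\gamma^*)$, with equality on $\mathcal F_s$.*

*(b) The set $\mathcal A$ is a neighborhood of $0$ in $\mathcal L$. It contains every $u$ such that $\|u\|<\eta$ and $|u\cdot(\gamma-\gamma^*)|\le h(\gamma)$ for all $\gamma\ge0$.*

*(c) If $\Lambda$ is bounded, then $z\in\mathcal L$ for every $(f,z)\in\mathcal F_s$.*

*Proof.* See Appendix D. ∎

*Proof of Theorem 3. Sufficiency.* Choose $c_0>0$ so that $\mathcal A$ contains the ball of radius $c_0$ in $\mathcal L$. Fix a large integer $N$.

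Divide time into frames. A frame ends as soon as every state $s$ has occurred $\lceil Np_s\rceil$ times in it. The frame lengths $T_n\ge N$ are i.i.d. with finite variance. The time needed for each state has mean $N+O(1)$ and variance $O(N)$, so $\mathbb ET_n=N+O(\sqrt N)$. Take $N$ large enough that $3B\,\mathbb E(T_n-N)\le c_0N/2$.

Let $X(t)$ be the cumulative net input, and let $X_n$ be its value at the start of frame $n$. We maintain $X_n\in\mathcal L\cap\mathbb R^r_+$. Put $v=-\min[1,c_0N/\|X_n\|]X_n$, with $v=0$ if $X_n=0$. Choose $y_s=(f_s,z_s)\in\mathcal F_s$ with $N\sum_sp_sz_s=v$.

During the frame, use $y_s$ on the first $Np_s$ occurrences of $s$, with a mixed action for the fractional part. Use $y_s^+$ on the rest. By Lemma 5(c), $X_{n+1}\in\mathcal L\cap\mathbb R_+^r$. Padded net inputs have norm at most $3B$, so
$$\|X_{n+1}\|\le\big[\|X_n\|-c_0N\big]^++3B(T_n-N).$$
Here $T_n$ is independent of $X_n$. Squaring, taking expectations and summing gives $\sum_{k<n}\mathbb E\|X_k\|\le Cn$.

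The sum of $\|X(t)\|$ over frame $n$ is at most $T_n(\|X_n\|+3BT_n)$. The first $T$ slots lie in the first $T$ frames. Hence $\sum_{t<T}\mathbb E\|X(t)\|\le CT$.

Also $X(t)\ge-\delta N\mathbf 1$ at all times, so Lemma 1 applies with $W=X+\delta N\mathbf 1$. By Lemma 5(a),
$$\sum_{t<T}f(t)=\sum_{t<T}q_{S(t)}(\gamma^*)-\gamma^*\cdot X(T)\le\sum_{t<T}q_{S(t)}(\gamma^*)+C.$$
Thus $f_{av}=f^*$ and $\overline U<\infty$.

*Necessity.* If $\overline U^*$ is bounded, so is $\Lambda$, by Theorem 1. Now suppose that (C) fails in state $s$. By compactness, for some $c_1>0$ the compact convex set
$$\mathcal B=\{(f,z)\in\mathcal Y_s^+:z\ge-c_1\mathbf 1\}$$
is disjoint from $\mathcal F_s$. Let $\beta(\epsilon)$ be the largest $\beta\in[0,1]$ for which there are $y_{s'}=(f_{s'},z_{s'})\in\mathcal Y^+_{s'}$ with
$$\sum_{s'}p_{s'}z_{s'}=0,\qquad\sum_{s'}p_{s'}f_{s'}\le f^*+\epsilon,\qquad y_s\in\beta\mathcal B+(1-\beta)\mathcal Y_s^+ .$$
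We claim that $\beta(\epsilon)\to0$. Otherwise, compactness and Lemma 5(a) give a point of $\mathcal O$ whose $s$-component puts positive weight on a point of $\mathcal B$. Since $\mathcal F_s$ is a face, that point lies in $\mathcal F_s$, a contradiction.

Take a policy with $f_{av}\le f^*+\epsilon$ and $\overline U<\infty$, and put $n=\lceil2\overline U/c_1\rceil+1$. Cut time into blocks of length $n$, with an independent uniformly random offset. *Mark* a block if it starts with $\|U\|_1\le c_1n$ and all its states equal $s$.

By Markov's inequality and causality, the expected fraction of slots in marked blocks is asymptotically at least $p_s^n/2$. The average of $y(t)$ from (1) over a marked block lies in $\mathcal B$.

Now take a limit point of the vectors $\frac1T\sum_{t<T}\mathbb E[y(t)\mid S(t)=s']$, jointly for all $s'$. By (2), it satisfies the constraints above with $\beta=p_s^n/2$. Hence
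$$n\log(1/p_s)\ge\log\frac1{2\beta(\epsilon)}.$$
This proves $\overline U^*(\epsilon)\to\infty$. For a subanalytic network, $\beta(\epsilon)\le C\epsilon^{c}$, which gives the logarithmic bound. ∎

### B. The Classification

**Theorem 4.** *For a subanalytic network, $\Lambda(a)\asymp a^{-\alpha}$ as $a\downarrow0$, for a rational $\alpha\in[0,1]$. Moreover,*
$$\overline U^*(\epsilon)=\begin{cases}\Theta(\epsilon^{-\alpha})&\text{if }\alpha>0,\\ \Theta(\log(1/\epsilon))&\text{if }\alpha=0\text{ and (C) fails},\\ O(1)&\text{if }\alpha=0\text{ and (C) holds}.\end{cases}$$
*LLA attains the optimal order in the first two cases. If the action sets are finite, then $\alpha=1$ when some $q_s$ is nonconstant on $\Gamma_0$, and $\alpha=0$ otherwise.*

*Proof.* The fact from [20] applies to $\Lambda$, and $1\le\Lambda(a)\le C/a$ for $a\le 1$ by (5). This gives $\alpha$. If $\alpha>0$, then $I(\epsilon)\asymp\Lambda(\epsilon)$, and Theorems 1 and 2 match. If $\alpha=0$, then $I(\epsilon)\asymp\log(1/\epsilon)$, and Theorems 2 and 3 apply.

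Now let the action sets be finite. Suppose $q_s(\gamma)\ne q_s(\gamma')$ for some $\gamma,\gamma'\in\Gamma_0$. Then $q_S(\gamma)-q_S(\gamma')$ has mean zero and positive variance, so $\alpha=1$.

Otherwise, since every $\rho_s$ vanishes on $\Gamma_0$, (6) shows that $\xi_s\cdot(\gamma-\gamma^*)=0$ there. The function $h$ is polyhedral, so Hoffman's error bound gives $\operatorname{dist}(\gamma,\Gamma_0)\le Ch(\gamma)$ for $\gamma\ge0$. Hence $|\xi_s\cdot v|\le Ca$ on $\Delta_a$, and $\Lambda_0$ is bounded. ∎

## VIII. When $q$ Is Locally Polyhedral

We now find the best constant under the polyhedral hypothesis of [1]. Define
$$\mathcal Z_s=\{z:(f,z)\in\mathcal Y_s^+,\ f+\gamma^*\cdot z=q_s(\gamma^*)\},\qquad m_s(\theta)=\max_{z\in\mathcal Z_s}\theta\cdot z,$$
$$G(\theta)=\sum_sp_se^{-m_s(\theta)},\qquad\mathcal E=\{\theta\ge0:G(\theta)>1\}.$$
Let
$$\kappa=\inf\{\|u\|_1:u\ge0,\ \theta\cdot u\ge1\text{ for all }\theta\in\mathcal E\}.$$

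**Theorem 5.** *If $q$ is locally polyhedral, then $\kappa<\infty$ and*
$$\lim_{\epsilon\downarrow0}\frac{\overline U^*(\epsilon)}{\log(1/\epsilon)}=\kappa .$$

The vector $u\log(1/\epsilon)$ acts as a safety stock. The constraints on $u$ keep the probability of an empty queue at about $\epsilon$, for every queue with a positive multiplier.

*Proof.* By Lemma 5(a) and (b), the set $\sum_sp_s\mathcal Z_s$ contains a ball around $0$ in $\mathbb R^r$. Thus
$$\sum_sp_sm_s(\theta)\ge c\|\theta\|\quad\text{for all }\theta\in\mathbb R^r.\tag{13}$$
It follows that $G(\theta)<1$ for all small $\theta\ne0$. In particular, $\kappa<\infty$.

*Lower bound.* Take a policy with $f_{av}\le f^*+\epsilon$ and $\overline U<\infty$. Let
$$\varrho(t)=f(t)+\gamma^*\cdot(U(t+1)-U(t))-q_{S(t)}(\gamma^*)\ge0 .$$
By (2), the time average of $\mathbb E\varrho(t)$ is at most $\epsilon$.

Fix $\theta\in\mathcal E$, and choose $c_2>0$ with $e^{-c_2}G(\theta)=1+c_3>1$. By (1) and compactness, there is $c_\theta>0$ such that
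$$\theta\cdot(U(t+1)-U(t))>m_{S(t)}(\theta)+c_2\ \Longrightarrow\ \varrho(t)\ge c_\theta .$$
So $Y(t)=e^{-\theta\cdot U(t)}\in(0,1]$ satisfies
$$Y(t+1)\ge Y(t)e^{-m_{S(t)}(\theta)-c_2}-C_\theta\varrho(t).$$
Taking expectations gives $\mathbb EY(t+1)\ge(1+c_3)\mathbb EY(t)-C_\theta\mathbb E\varrho(t)$. Hence the time average of $\mathbb EY(t)$ is at most $C_\theta\epsilon/c_3$.

Let $u_\epsilon$ be a limit point of $\frac1T\sum_{t<T}\mathbb EU(t)$. Then $\|u_\epsilon\|_1\le\overline U$, and Jensen's inequality gives $\theta\cdot u_\epsilon\ge\log(1/\epsilon)-C'_\theta$. As $\epsilon\downarrow0$, every limit point of $u_\epsilon/\log(1/\epsilon)$ is therefore feasible for the problem defining $\kappa$. This proves the lower bound.

*Upper bound.* Fix a feasible $u$ with positive entries, and fix $\nu\in(0,1)$. Let $\mathcal T=\{\theta\ge0:\theta\cdot u\le\nu\}$.

For nonzero $\theta\in\mathcal T$, consider the convex function $t\mapsto G(t\theta)$ on $t\ge0$. It equals $1$ at $t=0$ and has negative slope there by (13). It is at most $1$ for $1<t<1/\nu$, because $u$ is feasible. Hence $G(\theta)<1$.

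The set $\{G<1\}\cup\{0\}$ is open and contains $\mathcal T$. So for some $\tau>0$ it contains the closed $\tau$-neighborhood $\mathcal T'$ of $\mathcal T$. By compactness, $G\le1-c$ on $\{\theta\in\mathcal T':\|\theta\|\ge\tau\}$.

For a large constant $\omega$, define
$$\Psi(x)=\max_{\theta\in\mathcal T'}\big[\theta\cdot x-\tfrac\omega2\|\theta\|^2\big].$$
Its gradient $\theta(x)$ is the projection of $x/\omega$ onto $\mathcal T'$. We use three properties.

- The map $\theta(x)$ is $1/\omega$-Lipschitz, and $\|\theta(x)\|\ge\tau$ when $\|x\|\ge\omega\tau$.
- If $x_j\ge0$, then $\theta_j(x)\ge0$. Indeed, replacing a negative $\theta_j$ by $0$ stays in $\mathcal T'$ and improves the objective.
- We have $\Psi(x)\ge\tau\|x\|-C$ and $\Psi(x)\ge\nu x_j/u_j-C$ for every $j$.

For $b>0$, start at $W(0)=bu$ and write $x(t)=bu-W(t)$. In slot $t$, use a padded action with $f+\gamma^*\cdot z=q_{S(t)}(\gamma^*)$ that maximizes $\theta(x(t))\cdot z$. Set $W(t+1)=[W(t)+z]^+$, so that $x(t+1)=\min[x(t)-z,bu]$.

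By the second property, this truncation does not increase $\Psi$. By the first,
$$\mathbb E\big[e^{\Psi(x(t+1))}\mid x(t)\big]\le e^{\Psi(x(t))}\,G(\theta(x(t)))\,e^{9B^2/(2\omega)} .$$
For large $\omega$, the right side is at most $(1-c/2)e^{\Psi(x(t))}+C$. Hence $\mathbb Ee^{\Psi(x(t))}\le C$, uniformly in $t$ and $b$. The third property now gives
$$\mathbb E\|W(t)\|_1\le b\|u\|_1+C,\qquad\Pr\{W_j(t)<\delta\}\le Ce^{-\nu b}.$$

Write $W(t+1)=W(t)+z(t)+\iota(t)$. Then $0\le\iota_j(t)\le\delta\,1\{W_j(t)<\delta\}$, and
$$\sum_{t<T}f(t)\le\sum_{t<T}q_{S(t)}(\gamma^*)+\gamma^*\cdot W(0)+\sum_{t<T}\gamma^*\cdot\iota(t).$$
So $f_{av}\le f^*+Ce^{-\nu b}$. Choose $b=\nu^{-1}\log(C/\epsilon)$ and apply Lemma 1. We obtain
$$\overline U^*(\epsilon)\le\nu^{-1}\|u\|_1\log(1/\epsilon)+C .$$
Letting $\nu\uparrow1$ and $\|u\|_1\downarrow\kappa$ completes the proof. ∎

## IX. Examples and Remaining Questions

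*The link of [1].* Two packets arrive with probability $5/8$, and none otherwise. One unit of power serves two packets in a good channel and one in a bad channel. The two channel states are equally likely and independent of the arrivals.

Here $\gamma^*=1$. An action with net input in $\mathcal Z_s$ must transmit when the channel is good, and may stay silent when it is bad. Thus, for $\theta\ge0$,
$$G(\theta)=\big(\tfrac38+\tfrac58e^{-2\theta}\big)\big(\tfrac12+\tfrac12e^{2\theta}\big).$$
This exceeds $1$ exactly when $e^{2\theta}>5/3$. Therefore
$$\overline U^*(\epsilon)\sim\frac{2}{\log(5/3)}\,\log(1/\epsilon).$$

*All exponents occur.* Take one queue with Bernoulli$(1/2)$ arrivals, service $x\in[0,1]$, and cost $x+\varphi(|x-\frac12|)$. Let $\varphi$ be continuous, convex and strictly increasing, with $\varphi(0)=0$. Then
$$h(\gamma)=\max_{0\le y\le1/2}\big[\,|\gamma-1|\,y-\varphi(y)\big].$$
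So $\gamma\ge0$ lies in $\Gamma_a$ exactly when $|\gamma-1|\le\inf_y(a+\varphi(y))/y$. For small $a$, this infimum lies between $a/\varphi^{-1}(a)$ and $2a/\varphi^{-1}(a)$. The variance in (4) is $(\gamma-\gamma')^2/4$, so $\Lambda(a)\asymp1/\varphi^{-1}(a)$.

For $\varphi(y)=y^k$ with $k\ge1$, Theorems 1 and 2 give $\overline U^*(\epsilon)=\Theta(\epsilon^{-1/k})$. If instead $\varphi(y)=e^{-1/\sqrt y}$ near $0$, then $\overline U^*$ lies between constant multiples of $\log^2(1/\epsilon)$ and $\log^3(1/\epsilon)$. Thus the classification in Theorem 4 is false without a regularity hypothesis.

*What remains open.* For networks that are not subanalytic, Theorems 1 and 2 can differ by a logarithmic factor. No bound in terms of the order of $\Lambda$ alone can close this gap. Indeed, $\Lambda$ is bounded both for the link above and for any single-state network, and the latter has bounded $\overline U^*$.

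We also do not determine the leading constants in the polynomial regimes. The policies in Theorems 3 and 5 use $p$, whereas LLA does not. Finally, LLA is centralized and solves a convex program in each slot, and we make no claim about its convergence time.

## Appendix A: Proof of Lemma 1

Removing the padding only decreases $z(t)$, so we may assume that the selected points lie in $\mathcal Y_{S(t)}$. For each state $s$, maintain a vector $Q_s\in(r+1)\mathcal Y_s$, initialized arbitrarily.

Suppose $y\in\mathcal Y_s$ is selected. Then $Q_s+y\in(r+2)\mathcal Y_s$. By Carathéodory's theorem, $Q_s+y$ is a nonnegative combination of at most $r+2$ points of $\mathcal P_s$, with total weight $r+2$. One of these points, $\tilde y$, has weight at least $1$. Play an action that produces $\tilde y$, and replace $Q_s$ by $Q_s+y-\tilde y\in(r+1)\mathcal Y_s$.

Over any time interval, the played and selected totals differ by at most $2M(r+1)\delta$ in each coordinate. In particular, the average costs agree.

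Let $\tilde z$ denote the played net input. Since $U_j(t+1)=\max[U_j(t)+\tilde z_j(t),A_j(t)]$, induction gives
$$U_j(t)\le\delta+\max_{0\le\tau\le t}\sum_{k=\tau}^{t-1}\tilde z_j(k).$$
The corresponding sum of selected net inputs is at most $W_j(t)-W_j(\tau)\le W_j(t)$. ∎

## Appendix B: Proof of Lemma 2

(a) The saddle point conditions give $f_s^*+\gamma^*\cdot z_s^*=q_s(\gamma^*)$, $\bar z\le0$ and $\gamma^*\cdot\bar z=0$. So for $\gamma\ge0$,
$$\begin{aligned}q_s(\gamma)&\le f_s^*+\gamma\cdot z_s^*\\&=q_s(\gamma^*)+\xi_s\cdot(\gamma-\gamma^*)+\bar z\cdot\gamma\\&\le q_s(\gamma^*)+\xi_s\cdot(\gamma-\gamma^*).\end{aligned}$$
Thus $\rho_s\ge0$. The other claims follow from (6), $\|\xi_s\|\le2B$ and $\sum_sp_s\xi_s=0$.

(b) Let $\gamma,\gamma'\in\Gamma_a$ and $v=\gamma-\gamma'$. By (6) and part (a), $q_s(\gamma)-q_s(\gamma')=\xi_s\cdot v-d_s$, where $|d_s|\le\min[a/p_{\min},3B\|v\|]$. Hence $d_s^2/(a\|v\|)\le3B/p_{\min}$.

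Also, $\operatorname{Var}(\xi_S\cdot v)$ lies between $p_{\min}$ and $1$ times $\max_s(\xi_s\cdot v)^2$. Now apply $\operatorname{Var}(X+Y)\le2\operatorname{Var}X+2\operatorname{Var}Y$ in both directions.

(c) For $a<a'$, convexity gives $\gamma^*+\frac a{a'}(\Gamma_{a'}-\gamma^*)\subset\Gamma_a\subset\Gamma_{a'}$. Thus $\frac a{a'}\Delta_{a'}\subset\Delta_a\subset\Delta_{a'}$. The claims follow because $(\xi_s\cdot v)^2/\|v\|$ is homogeneous of degree one. ∎

## Appendix C: Proof of Lemma 3

(a) The function $H=H_{a,w}$ is convex, is nondecreasing on $[0,\infty)$, and satisfies $|H'|\le1+w/a$. With Lemma 2(a), this gives convexity and the Lipschitz bound.

Since $w_{ki}e_{ki}/\sqrt r\in\Delta_{a_k}$, we have $\sigma_{ki}^2w_{ki}/a_k\le\sqrt r\,\Lambda_0(a_k)$. Also $\sigma_{ki}\le2B$. Therefore $\ell\le C\sum_k\Lambda_0(a_k)\le CI(\epsilon)$, by Lemma 2.

(b) Let $\lambda=2/K\le1$. If $|y|\le w$, then $H''=1/a$ on $(y-a,y+a)$. So for every $y'$,
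$$D_H(y',y)\ge\int_0^{|y'-y|}\min[t/a,\lambda]\,dt\ge\lambda|y'-y|-\frac{a\lambda^2}2.\tag{14}$$
Moreover, $\rho_s$ is convex and $H'(\rho_s(\gamma))\ge0$. Hence
$$D_{H\circ\rho_s}(\gamma',\gamma)\ge D_H\big(\rho_s(\gamma'),\rho_s(\gamma)\big).\tag{15}$$
Put $d=\gamma'-\gamma$.

Suppose first that $h(\gamma)\le1$. Take the least $k$ with $h(\gamma)\le a_k$. Then
$$a_k\le2(\epsilon+h(\gamma)),\qquad|e_{ki}\cdot(\gamma-\gamma^*)|\le w_{ki},\qquad\rho_s(\gamma)\le a_k/p_s .$$
By (6), (14) and (15),
$$\begin{aligned}\lambda|q_s(\gamma')-q_s(\gamma)|&\le\lambda\sum_i\sigma_{ki}|e_{ki}\cdot d|+\lambda|\rho_s(\gamma')-\rho_s(\gamma)|\\&\le D_{R_k}(\gamma',\gamma)+(r+1)\lambda^2\big(\epsilon+h(\gamma)\big).\end{aligned}$$

If instead $h(\gamma)>1$, then
$$\lambda|q_s(\gamma')-q_s(\gamma)|\le\lambda B\|d\|\le\tfrac12\|d\|^2+\lambda^2B^2h(\gamma).$$

The quantity $D_F$ is additive in $F$, and nonnegative for convex $F$. So in both cases
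$$\lambda|q_s(\gamma')-q_s(\gamma)|\le D_R(\gamma',\gamma)/K+C_1\lambda^2\big(\epsilon+h(\gamma)\big).$$
Dividing by $\lambda$ proves (b). ∎

## Appendix D: Proof of Lemma 5

(a) The inequality holds because $\gamma^*\ge0$. Its $p$-average is an equality at $y^\circ$, so equality holds at each $y_s^\circ$. The equality set is a face of $\mathcal Y_s^+$, and therefore contains $\mathcal F_s$.

(b) The point $0$ is the image of the relative interior point $y^\circ$ of $\prod_s\mathcal F_s$ under a linear map onto $\mathcal A$. This proves the first claim.

For $u$ as stated, replace the constraint of the deterministic problem by $\sum_sp_sz_s\le\pm u$. Slackness still holds, so the optimal values are
$$\max_{\gamma\ge0}\,[q(\gamma)\mp u\cdot\gamma]=f^*\mp u\cdot\gamma^*.$$
Since $\eta\le\delta$, we can pad the two optimal solutions so that their mean net inputs are exactly $\pm u$. Their midpoint lies in $\mathcal O\subset\prod_s\mathcal F_s$. By the face property, both solutions lie in $\prod_s\mathcal F_s$. Hence $u\in\mathcal A$.

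(c) Let $\Delta$ be the closure of $\bigcup_{a>0}\Delta_a/a$. By Lemma 2, it is a symmetric convex set on which $(\xi_s\cdot v)^2\le C\|v\|$.

A closed symmetric convex set is the sum of a bounded set and a linear subspace contained in it. On this subspace, scaling $v$ shows that $\xi_s\cdot v=0$. Hence $\xi_s\cdot v$ is bounded on $\Delta$.

For $\gamma\ge0$ and $a>h(\gamma)$, we have $(\gamma-\gamma^*)/a\in\Delta$. It follows that $|\xi_s\cdot(\gamma-\gamma^*)|\le Ch(\gamma)$. By (b), a small positive multiple of $\xi_s$ lies in $\mathcal A$, so $\xi_s\in\mathcal L$.

Finally, let $(f,z)\in\mathcal F_s$. Substituting it for the $s$-component of $((f^*_{s'},\xi_{s'}))_{s'}\in\mathcal O$ shows that $p_s(z-\xi_s)\in\mathcal A$. Thus $z\in\mathcal L$. ∎

## References

[1] L. Huang and M. J. Neely, "Delay reduction via Lagrange multipliers in stochastic network optimization," arXiv:0904.3795, 2009.

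[2] L. Georgiadis, M. J. Neely, and L. Tassiulas, "Resource allocation and cross-layer control in wireless networks," *Found. Trends Netw.*, 2006.

[3] L. Huang, S. Moeller, M. J. Neely, and B. Krishnamachari, "LIFO-Backpressure achieves near optimal utility-delay tradeoff," arXiv:1008.4895.

[4] L. Huang, X. Liu, and X. Hao, "The power of online learning in stochastic network optimization," arXiv:1404.1592.

[5] S. Supittayapornpong and M. J. Neely, "Achieving utility-delay-reliability tradeoff in stochastic network optimization with finite buffers," arXiv:1501.03457.

[6] R. A. Berry and R. G. Gallager, "Communication over fading channels with delay constraints," *IEEE Trans. Inf. Theory*, 2002.

[7] M. J. Neely, "Optimal energy and delay tradeoffs for multiuser wireless downlinks," *IEEE Trans. Inf. Theory*, 2007.

[8] M. J. Neely, "Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks," *IEEE J. Sel. Areas Commun.*, 2006.

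[9] M. J. Neely, "Energy-aware wireless scheduling with near optimal backlog and convergence time tradeoffs," arXiv:1411.4740.

[10] Vineeth B. S. and U. Mukherji, "On the optimal tradeoff of average service cost rate, average utility rate, and average delay for the state dependent M/M/1 queue," arXiv:1311.0486.

[11] T. Qu and S. M. Varma, "Efficiency-reward trade-off in queues with dynamic arrivals," arXiv:2602.00351, 2026.

[12] S. R. Balseiro, W. Ma, and W. Zhang, "Dynamic pricing for reusable resources: The power of two prices," *Oper. Res.*, 2025.

[13] Y. Kanoria and P. Qian, "Blind dynamic resource allocation in closed networks via mirror backpressure," arXiv:1903.02764.

[14] B. T. Polyak, "Minimization of unsmooth functionals," *USSR Comput. Math. Math. Phys.*, 1969.

[15] V. Valls and D. J. Leith, "A convex optimization approach to discrete optimal control," arXiv:1701.02414.

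[16] P. Bumpensanti and H. Wang, "A re-solving heuristic with uniformly bounded loss for network revenue management," *Manage. Sci.*, 2020.

[17] V. J. Venkataramanan and X. Lin, "On the queue-overflow probability of wireless systems: A new approach combining large deviations with Lyapunov functions," *IEEE Trans. Inf. Theory*, 2013.

[18] S. Banerjee, Y. Kanoria, and P. Qian, "Large deviations optimal scheduling of closed queueing networks," arXiv:1803.04959.

[19] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.

[20] L. van den Dries and C. Miller, "Geometric categories and o-minimal structures," *Duke Math. J.*, 1996.
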